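# Robust Independent Component Analysis in Total Variation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how to learn the law of an unknown affine image of $d$ independent variables when an adversary has replaced an $\varepsilon$-fraction of the sample. The variables may have different and unknown log-concave densities, provided that their fourth cumulants are bounded away from zero. We give an algorithm with polynomial sample size and running time whose total variation error is $O(\varepsilon\log^5(1/\varepsilon))$. This error depends neither on $d$ nor on the mixing matrix, and it is optimal up to the logarithmic factor. The earlier dimension-free guarantee for this problem requires uniform sources. Our method takes from the $d$-variable Hilbert–Schmidt independence criterion the comparison of a joint distribution with the product of its marginals in a tensor product feature space. We use this comparison both to remove outliers and to correct the unmixing matrix.

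## 1 Introduction

In independent component analysis (ICA) one observes $X=AS+x_0$, where $A$ is invertible and $S$ has independent coordinates. We ask whether the law of $X$ can be learned in polynomial time, with a total variation error that does not grow with the dimension, when a small constant fraction of the observations is adversarial.

Robust moment estimators recover each column of $A$ up to an error that is a power of $\varepsilon$ (Kothari and Steurer, 2017; see also Lai et al., 2016). Such errors accumulate over the $d$ columns and give no bound in total variation. Jia, Kothari and Vempala (2023) pointed this out and obtained the optimal error $O(\varepsilon)$ when $S$ is uniform on a cube. Their algorithm uses the known flat density and the facets of the cube. To our knowledge the problem has remained open for general sources, even for an error that merely tends to zero with $\varepsilon$ uniformly in $d$.

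The difficulty is that the accuracy required of the unmixing matrix depends on the unknown densities. Let $\sigma_i$ be the error in its $i$-th row. For Laplace sources it suffices to control $\sum_i\sigma_i^2$. Uniform and exponential sources require control of $\sum_i\sigma_i$, and Gamma sources produce all intermediate exponents. The features that decide between these cases can have probability of order $1/d$, so in any single coordinate the adversary can erase or imitate them.

Joint independence prevents the adversary from doing this in many coordinates unnoticed, because the same observations would have to be unusual in many coordinates at once. To exploit this we start from the dHSIC of Pfister, Bühlmann, Schölkopf and Peters (2016). It embeds a joint distribution and the product of its marginals into a tensor product of kernel spaces and measures their difference. We use kernels built from dyadic tail quantiles, and we replace the Hilbert norm by a supremum over test functions adapted to total variation. Pfister et al. mention ICA as a possible application, and kernel contrasts for ICA go back to Bach and Jordan (2002). Neither work treats adversarial contamination.

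Several other ingredients are borrowed. Filtering is due to Diakonikolas et al. (2016), and we use the stability formulation of Diakonikolas and Kane (2023). Alternating a filter with refitting appears in Diakonikolas et al. (2019). Kane (2018) improves a robust estimate by recomputing a reference covariance from the previous estimate. Arulandu et al. (2025) learn binary product distributions to error $O(\varepsilon\log(1/\varepsilon))$ by filtering in a norm closely related to ours. In their problem the independent coordinates are known. Our choice of step size follows Lepski (1990).

### 1.1 Contribution

Theorem 3.1 solves the problem for unknown log-concave sources under the usual fourth cumulant condition. The proof has two main new parts. Proposition 3.4 controls sums of discontinuous functions of imperfectly unmixed coordinates, even when their joint law is far from a product. Proposition 3.6 gives an update that reduces the unmixing error in the metric determined by the unknown densities. On the cube itself, the bound of Jia et al. is better than ours by the logarithmic factor.

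## 2 A bounded independence criterion

### 2.1 Setting and notation

Superscripts index coordinates, and $z^{-i}$, $z^{<i}$, $z^{>i}$ denote subvectors. We write $|\cdot|$ for Euclidean and Frobenius norms, $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the $L^p$ norm. For a measure $Q$, put $Qg=\int g\,dQ$ and $\operatorname{Var}_QT=Q|T-QT|^2$. Unnumbered constants $c,C>0$ are absolute.

**Setting 1 (corrupted ICA).** Let $d\ge2$ and let $P$ be the law of $X=AS+x_0$, with $A$ invertible. The coordinates $S^i$ are independent and have log-concave densities $f_i$ with mean zero and variance one. For some $\Delta\in(0,1]$ they satisfy $|\mathbb E(S^i)^4-3|\ge\Delta$. An adversary inspects $n$ independent draws from $P$ and replaces at most $\varepsilon n$ of them. The algorithm receives the resulting points $x_1,\dots,x_n$, together with $\varepsilon$ and $\Delta$.

Put $L=\log(1/\varepsilon)$. Throughout, $\varepsilon\le c\Delta^4$ and $n\ge(d/\varepsilon)^C$. We also assume that $\Delta^{-2}\varepsilon L^5$ is below a sufficiently small absolute constant, since otherwise Theorem 3.1 is trivial.

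### 2.2 Definition of the criterion

Let $Q$ be a finitely supported probability measure, and let $Y,Z$ be affine functions of the observation with values in $\mathbb R^d$. For each $i$, partition the range of $Y^i$ into finitely many bins $I_a$, with masses $q_a=Q(Y^i\in I_a)$. We use three *types* of factors:
$$\zeta_i=1\ \ (\text{type }0),\qquad \zeta_i=Z^{<i}\ \ (\text{type }1),\qquad \zeta_i=Z^{>i}\ \ (\text{type }2).$$

**Definition 2.1 (bounded independence criterion).** A *test* of a given type is a family $\psi=(\psi_i)$ of matrix-valued functions such that $\psi_i$ equals a constant $B_a$ on each bin, with $|B_a|\le1$. All the matrices have the same number of rows, and $\psi_i$ has $\dim\zeta_i$ columns. Let $\Psi_\rho$ be the set of tests with $\|\psi\|_Q^2:=\sum_iQ|\psi_i|^2\le\rho$. Define
$$T_\psi=\sum_i\big(\psi_i(Y^i)-Q\psi_i\big)\zeta_i,\qquad V(\psi)=\sum_iQ|\psi_i-Q\psi_i|^2,$$
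$$\operatorname{Dep}_\rho(Q)=\max_{\text{types}}\ \sup_{\psi\in\Psi_\rho}\big(\operatorname{Var}_QT_\psi-V(\psi)\big).$$

For type 0 the expression in the supremum equals
$$\int|T_\psi|^2\,d\big(Q^Y-Q^{Y^1}\otimes\dots\otimes Q^{Y^d}\big).$$
This is the difference of the two dHSIC embeddings for the kernels $\mathbf 1\{\text{same bin}\}$, evaluated at $|T_\psi|^2$. Types 1 and 2 pair these kernels with linear kernels. In every case, $V(\psi)$ is the variance that $T_\psi$ would have if the pairs $(Y^i,Z^i)$ were independent and the $Z^i$ standardized.

**Proposition 2.2 (computability).** *The value $\operatorname{Dep}_\rho(Q)$ and a maximizing test are given by three semidefinite programs of polynomial size.*

*Proof.* Write $T_\psi=B\Phi$, where $B$ concatenates the $B_a$ and $\Phi$ stacks the vectors $(\mathbf 1_{I_a}(Y^i)-q_a)\zeta_i$. The objective and all constraints are linear in $B^\top B$. Since the number of rows is free, $B^\top B$ ranges over all positive semidefinite matrices, and square $B$ suffice. ∎

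In the analysis we measure the error of the marginals by
$$\delta_\rho=\sup\Big\{\Big|\sum_i(Q-P)\varphi_i(Y^i)\Big|:\varphi\in\Psi_\rho\text{ scalar}\Big\}.$$
By rescaling, every scalar test satisfies
$$\Big|\sum_i(Q-P)\varphi_i\Big|\le\delta_\rho\big(1+\|\varphi\|_Q^2/\rho\big).\tag{2.1}$$

### 2.3 Filtering

For weights $w\in[0,1]^n$, let $Q^\circ=n^{-1}\sum_lw_l\delta_{x_l}$ and let $Q$ be its normalization. The weights are *safe* if the sum of $1-w_l$ over the unreplaced points is at most its sum over the replaced points.

A *filter step* for a statistic $T$ is defined as follows. Put $\hat g=|T-QT|^2$, and let $G\le Q^\circ$ be the part of mass $\varepsilon$ on which $\hat g$ is largest, breaking ties by index. Subtract $\hat gG/\max\hat g$ from $Q^\circ$, where the maximum is over the support of $Q$.

**Definition 2.3 (stability).** A vector-valued statistic $T$ is *$(V,\Theta)$-stable* if $g=|T-PT|^2$ satisfies $|Pg-V|\le\Theta$, and $P'g\le\Theta$ for every measure $0\le P'\le P$ of mass at most $2\varepsilon$.

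**Lemma 2.4 (filter).** *There are an absolute constant $C_0$ and an event of probability at least $0.98$ on which the following holds. Let the weights be safe, and let $T$ be any of the statistics used in this paper. Suppose that $T$ is $(V,\Theta)$-stable with $V\ge0$ and $\Theta\ge\varepsilon$.*

1. *If $\operatorname{Var}_QT\le V+2C_0\Theta$, then $|QT-PT|\le C\sqrt{\varepsilon\Theta}$.*
2. *If $\operatorname{Var}_QT\ge V+C_0\Theta$, then the filter step produces safe weights with smaller support.*

Appendix A contains the proof. The event is uniform over the parameters of $T$, so these may depend on the data. We work on this event from now on.

## 3 Robust estimation of the model

**Theorem 3.1 (robust ICA in total variation).** *Assume Setting 1 with $\varepsilon\le c\Delta^4$ and $n\ge(d/\varepsilon)^C$. Algorithm 1 runs in polynomial time and returns a law $\hat P$ that is an affine image of a product of histograms. With probability at least $0.9$,*
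$$d_{\rm TV}(\hat P,P)\le C\,\Delta^{-2}\,\varepsilon\log^5(1/\varepsilon).$$

An error of order $\varepsilon$ is unavoidable. Indeed, the adversary can with high probability turn a sample from one box into a sample from another box at distance $\varepsilon/2$.

The algorithm has three stages.

| Stage | Guarantee | Result |
|---|---|---|
| Initial estimate | small Frobenius error | Proposition 3.2 |
| Refinement | small error in the metric of the sources | Propositions 3.4–3.6 |
| Marginals | small total variation error | Propositions 3.7, 3.8 |

### 3.1 Initial estimate

**Proposition 3.2 (Frobenius error).** *There is an absolute constant $C_1$ with the following property. With probability at least $0.99$, one can compute in polynomial time an affine function $Z$ of $X$ such that, after relabelling the sources and changing their signs,*
$$Z=MS+\mu,\qquad|M-I|\le\kappa_0:=C_1\Delta^{-2}\varepsilon L^4,\qquad|\mu|\le C\sqrt\varepsilon.$$

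The construction and proof are in Appendix B.

### 3.2 Refinement

Fix $Z$. For vectors $\beta_i\in\mathbb R^{d-1}$ with $|\beta_i|\le2\kappa_0$, put $Y^i=Z^i-\beta_i\cdot Z^{-i}$.

Let $M_i$ be $M$ without its $i$-th row and column. Let $r_i$ and $v_i$ be that row and column without the diagonal entry. The correct coefficient $\beta_i^*=M_i^{-\top}r_i$ has norm at most $2\kappa_0$. With $h_i=\beta_i^*-\beta_i$ and $\sigma_i=|h_i|\le4\kappa_0$, we have
$$Y^i=\alpha_i(S^i+U^i)+\text{const},\qquad U^i=e_i\cdot S^{-i},\qquad e_i=M_i^\top h_i/\alpha_i,\tag{3.1}$$
where $\alpha_i\in[0.9,1.1]$ and $\sigma_i/2\le|e_i|\le2\sigma_i$.

**Definition 3.3 (modulus of a source).** Let $f$ be a source density with distribution function $F$, and put $J=f\circ F^{-1}$. A *level* is a pair $a=(k,\pm)$ with $k\ge1$, and $\tau_a=2^{-k}$. Put $s_a=J(\tau_a)/\tau_a$ on the side $-$ and $s_a=J(1-\tau_a)/\tau_a$ on the side $+$. The *modulus* of $f$ is
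$$\omega(t)=\sum_a\tau_a\min(1,ts_a)^2.$$

For small $t$, this is of order $t$ for uniform or exponential sources and of order $t^2$ for Laplace sources. The moduli $\omega_i$ of the $f_i$ occur only in the analysis.

We use a small constant $c_0$ and then large constants $C_2$ and $C_3$, chosen in this order. In the appendices, no other constant depends on these three. Put $\kappa_*=C_3\kappa_0$, which we may assume is at most $c_0$. The *scales* are the numbers $\kappa=2^j\kappa_*$, $j\ge0$, up to the first one that exceeds $2d$. For a scale $\kappa$, define
$$\bar\kappa=\min(\kappa,c_0),\qquad\rho=\kappa/\bar\kappa,\qquad\Theta_\kappa=C_2L^3\kappa(1+\kappa).$$
The refinement maintains
$$\sum_i\omega_i(\sigma_i/\bar\kappa)\le\rho.\tag{I$_\kappa$}$$
This holds at the largest scale because $\omega_i\le2$. If it holds at one scale, it holds at all larger ones. Note also that $\sigma_i/\bar\kappa\le4/C_3\le1/4$.

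Let $K=\lceil\log_2(d/\varepsilon)\rceil$. The *thresholds* $y_a$ of coordinate $i$ are the $Q$-quantiles of $Y^i$ at $2^{-k}$ and $1-2^{-k}$, for $k\le K$. The bin $I_{(k,\pm)}$ lies between $y_{(k,\pm)}$ and $y_{(k+1,\pm)}$ if $k<K$, and is the remaining half-line if $k=K$.

The procedure **Clean**$(\kappa)$ starts from unit weights and repeats the following steps.

1. While some value of some $Y^i$ carries total weight above $2d$, set those weights to zero.
2. Compute the bins from the current $Q$.
3. Find the largest scale $\kappa'\ge\kappa$ with $\operatorname{Dep}_{\rho'}(Q)>2C_0\Theta_{\kappa'}$, where $\rho'$ belongs to $\kappa'$. Apply a filter step to a maximizing $T_\psi$. If there is no such scale, stop.

Step 1 preserves safety, since almost surely no hyperplane contains more than $d$ clean points. It also ensures that the $Q$-masses of all bins and tails are within one percent of their nominal values.

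**Proposition 3.4 (stability under imperfect unmixing).** *Consider the bins of step 2 for safe weights. If $(\mathrm I_\kappa)$ holds and $\delta_\rho\le\kappa$, then $T_\psi$ is $(V(\psi),\Theta_\kappa)$-stable for every $\psi\in\Psi_\rho$ of every type.*

**Proposition 3.5 (cleaning).** *If $(\mathrm I_\kappa)$ holds, then Clean$(\kappa)$ stops after at most $n$ filter steps. Its weights are safe, $\delta_\rho\le c_0\kappa$, and $|QT_\psi-PT_\psi|\le c_0\kappa$ for every $\psi\in\Psi_\rho$ of every type.*

Both statements are proved in Appendix D.

The procedure **Update**$(\kappa)$ uses the cleaned $Q$ and treats each coordinate $i$ separately. For $t\in\{2^{-1},\dots,2^{-K}\}$, define the nondecreasing score
$$\varphi_t=\pm\min\Big(1,\ \max_{j\le k}\frac{t}{\operatorname{length}(I_{(j,\pm)})}\Big)\quad\text{on }I_{(k,\pm)}.$$
Put $\hat\omega(t)=Q\varphi_t^2$ and $\hat m_i(\varphi)=Q[(\varphi(Y^i)-Q\varphi)Z^{-i}]$. Let $\hat t$ be the largest $t$ satisfying
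$$|\hat m_i(\varphi_t)|\ge c_2\bar\kappa\,\hat\omega(t).\tag{3.2}$$
Move $\beta_i$ a distance $c_3\bar\kappa\hat t$ in the direction of $\hat m_i(\varphi_{\hat t})$, and project it onto the ball of radius $2\kappa_0$. If no $t$ satisfies (3.2), leave $\beta_i$ unchanged. The absolute constants $c_2,c_3$ are chosen in Appendix E.

**Proposition 3.6 (contraction).** *There is an absolute constant $r$ such that, if $(\mathrm I_\kappa)$ holds and $\kappa>\kappa_*$, then $r$ rounds of Clean$(\kappa)$ followed by Update$(\kappa)$ establish $(\mathrm I_{\kappa/2})$.*

We prove this in Appendix E. The final bound $(\mathrm I_{\kappa_*})$ implies $\sum_i\sigma_i^2\le16\kappa_*^2$ in general, and $\sum_i\sigma_i\le C\kappa_*$ over the uniform and exponential sources. The algorithm does not need to know which sources these are.

### 3.3 The marginals

**Proposition 3.7 (approximate joint independence).** *Under $(\mathrm I_{\kappa_*})$, the laws of $(S^i+U^i)_i$ and $S$ are within $C\kappa_*$ in total variation.*

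**Proposition 3.8 (histograms).** *There is a polynomial-time procedure that maps the observed values of $Y$ to a product of histograms. With probability at least $0.99$, simultaneously for all $\beta$ satisfying $(\mathrm I_{\kappa_*})$, its output is within $C\kappa_*L$ of the law of $Y$ under $P$.*

The proofs are in Appendix F.

## 4 Implementation

**Algorithm 1 (robust ICA).**

1. Compute $Z$ by Proposition 3.2, and set all $\beta_i=0$.
2. For each scale $\kappa>\kappa_*$ in decreasing order, perform $r$ rounds of Clean$(\kappa)$ and Update$(\kappa)$.
3. Estimate the law of $Y$ by Proposition 3.8, and return its image under the inverse of $x\mapsto Y$.

We use real arithmetic and count eigenvalue problems and semidefinite programs of polynomial size as polynomial-time operations. The factor two between the thresholds in Lemma 2.4 leaves room for approximate solutions. There are $O(\log(d/\varepsilon))$ scales, so step 2 solves $O(n\log^2(d/\varepsilon))$ semidefinite programs.

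*Proof of Theorem 3.1.* The events of Lemma 2.4 and Propositions 3.2 and 3.8 hold together with probability at least $0.9$. On them, Proposition 3.6 gives $(\mathrm I_{\kappa_*})$ by induction. The final map $x\mapsto Y$ is invertible (Appendix F.1), so it preserves total variation. Proposition 3.8 bounds the error by $C\kappa_*L$. ∎

## 5 Summary

We have used the difference between a joint distribution and the product of its marginals to learn log-concave ICA models under adversarial contamination. The error is dimension-free and nearly linear in the contamination rate. We have not optimized the polynomial running time or the power of the logarithm. Log-concavity is used throughout the proof, and the result does not cover multimodal sources.

## Appendix A. Standard tools and the filter

### A.1 Tools

We use the following facts, with $p\ge2$.

**(T1)** Products and linear images of log-concave laws are log-concave. A centered log-concave variable $U$ of variance one has density at most one, and $\mathbb P(|U|\ge t)\le e^{1-t}$ (Lovász and Vempala, 2007). Its distribution function $F$ is log-concave, and $f\circ F^{-1}$ is concave (Bobkov, 1996).

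**(T2)** A vector-valued polynomial $g$ of degree $k\le4$ in a log-concave vector satisfies $\|g\|_p\le Cp^k\|g\|_2$ (Carbery and Wright, 2001).

**(T3)** A sum of independent centered Euclidean vectors, each bounded by an absolute constant and with total variance $V$, has $L^p$ norm at most $C(\sqrt{pV}+p)$ (Pinelis, 1994).

**(T4)** Let $G_{ij}(S^i)$ be centered vectors and let $S'$ be an independent copy of $S$. Then
$$\mathbb E\Big|\sum_{i\ne j}G_{ij}(S^i)S^j\Big|^2\le2\sum_{i\ne j}\mathbb E|G_{ij}(S^i)|^2,\qquad\Big\|\sum_{i\ne j}G_{ij}(S^i)S^j\Big\|_p\le C\Big\|\sum_{i\ne j}G_{ij}(S^i)S'^j\Big\|_p.$$
The first inequality holds because terms with different sets $\{i,j\}$ are orthogonal. The second is decoupling (de la Peña and Giné, 1999, Theorem 3.1.1).

**(T5)** A class of functions described by $k$ real parameters and evaluated with $t$ arithmetic operations and comparisons has VC-subgraph dimension $O(kt)$ (Goldberg and Jerrum, 1995). For a class of dimension $v$ with envelope $H$, the empirical law $P_n$ satisfies $\mathbb E\sup_g|P_ng-Pg|\le C\|H\|_2\sqrt{v/n}$ (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1).

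### A.2 Proof of Lemma 2.4

Let $P_n$ be the empirical law of the clean sample. The statistics we use are the $T_\psi$ and polynomials of degree at most four in $S$. Up to additive constants, they have polynomially many parameters, are evaluated in polynomially many operations, and are bounded by $\operatorname{poly}(d/\varepsilon)(1+|S|)^4$.

Apply (T5) to their coordinates and to the functions $(|T-m|^2-t)_+$, with $t\ge0$ and polynomially bounded $m$. Include indicators of half-spaces and the truncated powers of Appendix B, and do the same for the sample of differences used there. With probability $0.98$, all these empirical means are accurate to any prescribed fixed power of $\varepsilon/d$. The supremum of $P'g$ in Definition 2.3 equals $\min_{t\ge0}\{2\varepsilon t+P(g-t)_+\}$. Hence stability under $P$ implies stability under $P_n$ with $2\Theta$, and it suffices to prove the lemma with $P_n$ in place of $P$.

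For safe weights, $Q^\circ=P_n-P^-+P^+$. Here $0\le P^-\le P_n$ has mass at most $2\varepsilon$, and $P^+$, the part on the replaced points, has mass at most $\varepsilon$. Put $g=|T-P_nT|^2$ and $\Gamma=P^+g$. Taking $P'=2\varepsilon P_n$ in Definition 2.3 shows that $\varepsilon V\le\Theta$. By the Cauchy–Schwarz inequality and stability,
$$|QT-P_nT|^2\le C\varepsilon(\Theta+\Gamma),\qquad|\operatorname{Var}_QT-V-\Gamma|\le C\Theta+C\varepsilon\Gamma.$$

In case 1 this gives $\Gamma\le C\Theta$, and the claim follows. In case 2 it gives $\Gamma\ge100\Theta$ if $C_0$ is large. We have
$$g/2-|QT-P_nT|^2\le\hat g\le2g+2|QT-P_nT|^2.$$
Therefore $G\hat g\ge P^+\hat g\ge\Gamma/3$, while the unreplaced points contribute at most $2\Theta+C\varepsilon^2(\Theta+\Gamma)\le\Gamma/6$ to $G\hat g$. So the step is safe. Since $\varepsilon n\ge1$, a point maximizing $\hat g$ loses all its weight. ∎

We record a consequence. Let $\Phi$ be a feature vector and $\Sigma_0$ a known positive semidefinite matrix. Suppose that $B\cdot\Phi$ is $(B^\top\Sigma_0B,\Theta)$-stable for all unit vectors $B$. Filter along a top eigenvector of $\operatorname{Cov}_Q\Phi-\Sigma_0$ until its eigenvalue is at most $2C_0\Theta$. Then
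$$|Q\Phi-P\Phi|\le C\sqrt{\varepsilon\Theta}.\tag{A.1}$$
If $\Phi$ has bounded covariance, we may take $\Sigma_0=0$ and $\Theta=C$.

## Appendix B. Proof of Proposition 3.2

We combine filtering with the fourth moment approach to ICA (Frieze et al., 1996) and the random contractions of Ma et al. (2016).

Differences of disjoint pairs of observations, divided by $\sqrt2$, form a corrupted sample of $A\tilde S$, with $\varepsilon$ doubled. The coordinates of $\tilde S$ are independent, symmetric and log-concave. They have variance one and fourth cumulants $\gamma_j$ with $\Delta/2\le|\gamma_j|\le C$. In Steps 1–4, $y=M\tilde S$ denotes the current linear transform of these differences.

Let $H_k$ be the Hermite tensor of order $k$, with generating function $\exp(u\cdot z-|u|^2/2)$. With $D=MM^\top-I$, the generating function gives
$$H_2(Mz)=M^{\otimes2}H_2(z)+D,$$
$$H_4(Mz)=M^{\otimes4}H_4(z)+6\operatorname{Sym}\big(M^{\otimes2}H_2(z)\otimes D\big)+3\operatorname{Sym}(D\otimes D).\tag{B.1}$$
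The entries of $H_k(\tilde S)$ are products of univariate Hermite polynomials $\mathrm{He}_l(\tilde S^j)$, which are centered for $1\le l\le3$. For $k\le4$, entries involving different sets of coordinates are therefore uncorrelated. Each set occurs in a bounded number of entries, so $H_2(\tilde S)$ and $H_4(\tilde S)$ have bounded covariance operators.

**Step 1: whitening.** For safe weights and unit vectors $v$, we have $Q(v\cdot\tilde S)^2\ge1-C\sqrt\varepsilon$. Hence a transform with $Qyy^\top=I$ satisfies $\|M\|\le2$. Apply the filter of (A.1) to $H_2(y)$, whitening again after every step. At termination $QH_2(y)=0$, so $|D|\le C\sqrt\varepsilon$. The orthogonal polar factor $O$ of $M$, with columns $o_j$, then satisfies $|M-O|\le C\sqrt\varepsilon$.

**Step 2: the fourth cumulant tensor.** Keep $M$ fixed. By (B.1), $H_4(y)$ has bounded covariance and mean $\sum_j\gamma_jm_j^{\otimes4}+3\operatorname{Sym}(D\otimes D)$, where $m_j$ are the columns of $M$. Replacing $m_j$ by $o_j$ in one tensor factor at a time changes the sum by at most $C|M-O|$. Thus (A.1) yields a symmetric tensor $\hat H$ with
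$$\Big|\hat H-\sum_j\gamma_jo_j^{\otimes4}\Big|\le C\sqrt\varepsilon.$$
View these tensors as operators on matrices. Let $\hat\Pi$ be the spectral projector of $\hat H$ for eigenvalues of modulus at least $\Delta/4$, and put $\Pi=\sum_jo_j^{\otimes4}$. The two projectors arise by applying the same $(4/\Delta)$-Lipschitz function to the two operators. Hence $|\hat\Pi-\Pi|\le\eta:=C\sqrt\varepsilon/\Delta$.

**Step 3: decomposition.** Let $G$ be a standard Gaussian matrix and put $g_k=\langle G,o_ko_k^\top\rangle$. Fix $j$. With probability at least $d^{-C}$,
$$g_j\ge8\sqrt{\log d},\qquad\max_{k\ne j}|g_k|\le4\sqrt{\log d},\qquad|(\hat\Pi-\Pi)(G-g_jo_jo_j^\top)|\le2\eta.$$
Indeed, the last two conditions hold together with probability at least $1/2$ and are independent of $g_j$. On this event, the top eigenvector of $\hat\Pi G$ is within $C\eta$ of $\pm o_j$.

Repeat the experiment polynomially often, and retain the top eigenvectors $v$ with $\langle vv^\top,\hat\Pi(vv^\top)\rangle\ge0.999$. Each retained vector has $\sum_k(v\cdot o_k)^4\ge0.998$ and is therefore within $0.05$ of some $\pm o_k$. With probability $0.99$, every $k$ occurs. Choose one vector from each of these well-separated clusters.

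From each chosen vector, iterate $v\mapsto\hat\Pi(vv^\top)v$ with normalization. Put $\eta_j=|(\hat\Pi-\Pi)(o_jo_j^\top)|$, so that $\sum_j\eta_j^2\le\eta^2$. Suppose that $u=|v-o_j|\le0.1$. The vector $\Pi(vv^\top)v=\sum_k(v\cdot o_k)^3o_k$ has component at least $0.98$ along $o_j$, and its orthogonal part has norm at most $u^3$. Replacing $\Pi$ by $\hat\Pi$ changes it by at most $\eta_j+2\eta u$. The next distance is thus at most $u/2+2\eta_j$.

After $O(\log(d/\varepsilon))$ iterations, the distance is at most $4\eta_j+\varepsilon/d$. Using the resulting vectors as new coordinates gives $|M-I|\le C\eta$, up to order and signs.

**Step 4: halving the error.** Suppose that $E=M-I$ has $|E|\le\kappa$, with $\kappa_0\le\kappa\le C\eta$. The ratio $\kappa/\Delta$ is small because $\varepsilon\le c\Delta^4$. Consider the three feature vectors
$$(\mathrm{He}_2(y^i))_i,\qquad(\mathrm{He}_3(y^i)y^j)_{j<i},\qquad(\mathrm{He}_3(y^i)y^j)_{j>i}.$$
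At $M=I$, each has a diagonal covariance matrix determined by the first six moments of the $\tilde S^i$. By (B.1), its covariance at the current $M$ differs from this by at most $C\kappa$ in operator norm.

For $k\le6$, the unweighted sample average of $(y^i)^k\mathbf 1\{|y^i|\le CL\}$ estimates $\mathbb E(\tilde S^i)^k$ within $C(\kappa+\varepsilon L^k)$. We obtain reference matrices $\Sigma_0$, and estimates $\hat\gamma_i$ with $|\hat\gamma_i-\gamma_i|\le C\kappa$. By (T2) and Hölder's inequality with exponent $L$, the hypothesis of (A.1) holds with $\Theta=C(\kappa+\varepsilon L^8)$. So we estimate the three mean vectors within $C(\sqrt{\varepsilon\kappa}+\varepsilon L^4)$.

The means are $D_{ii}$ and $\sum_k\gamma_kM_{ik}^3M_{jk}+3D_{ii}D_{ij}$. They equal $2E_{ii}$ and $\gamma_iE_{ji}$, up to a total Frobenius error $C\kappa^2$. Dividing the estimates by $2$ and by $\hat\gamma_i$, respectively, gives a matrix $\hat E$ with
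$$|\hat E-E|\le C\Delta^{-1}\big(\sqrt{\varepsilon\kappa}+\varepsilon L^4+\kappa^2\big)\le\kappa/4,$$
provided that $C_1$ is large. Then $|(I-\hat E)M-I|\le\kappa/2$. Repeat until the bound is at most $\kappa_0$.

**Step 5: centering.** Apply the final linear map to the original sample. Its covariance is bounded, so (A.1) estimates its mean within $C\sqrt\varepsilon$. Subtracting the estimate gives $Z$. ∎

## Appendix C. One-dimensional estimates

We treat left tails. Right tails follow by reflection. Concavity and nonnegativity of $J$ give
$$\frac{J(v)}v\le\frac{J(u)}u,\qquad J(u)\le\frac{1-u}{1-v}J(v)\qquad(u\le v).\tag{C.1}$$
On either side it follows that $s_k\le s_{k+1}\le4s_k$. Since $12^{-1/2}\le\sup f\le1$, we also have $1/4\le s_1\le2$.

**Lemma C.1 (properties of the modulus).** *The function $\omega$ is nondecreasing, and $\omega(ut)\le u^2\omega(t)$ for $u\ge1$. For $t\le1/2$:*

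1. $t^2/16\le\omega(t)\le Ct$;
2. $\omega(ut)\le\big(1-(1-u^2)/17\big)\omega(t)$ *for* $0\le u\le1$;
3. *if $ts_a>1$, then $\tau_as_a\le8\omega(t)/t$.*

*Proof.* The opening assertions are immediate. For claim 1, use the first levels for the lower bound and $\tau_as_a\le1$ for the upper bound.

Call a level saturated if $ts_a>1$. The first levels are unsaturated. If a side has saturated levels, its last unsaturated level $k$ has $ts_k>1/4$. This level contributes at least $2^{-k}/16$, while the saturated levels contribute $2^{-k}$. So unsaturated levels carry at least $1/17$ of $\omega(t)$, which proves claim 2.

The first saturated level $a'$ on the side of $a$ has $ts_{a'}\le4$ and $\tau_{a'}\le\omega(t)$. By (C.1), $\tau_as_a\le2\tau_{a'}s_{a'}$. This proves claim 3. ∎

**Lemma C.2 (moving a threshold).** *Let $0<u=F(y)\le0.6$ and $s=f(y)/u$. Then*
$$f(x)\le7us\,e^{s(x-y)}\quad\text{for all }x,\tag{C.2}$$
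$$|F(x+z)-F(x)|\le7us|z|e^{s|z|}\quad\text{for }x\le y,\tag{C.3}$$
$$|F(y+z)-F(y)|\ge\min(us|z|/2,\ u/3).\tag{C.4}$$

*Proof.* Log-concavity of $F$ gives $F(x)\le ue^{s(x-y)}$ everywhere and $f(x)\le sF(x)$ for $x\ge y$. By (C.1), $f(x)\le2.5f(x')$ for $x\le x'\le y$. These bounds prove (C.2) for $x\ge y-1/s$. For smaller $x$, use $f(x)\le2.5sF(x+1/s)$. Integration gives (C.3). Finally, $J\ge J(u)/2$ on $[u/2,(1+u)/2]$, which gives (C.4). ∎

In the rest of this appendix and in Appendices D and E, we apply to $Y^i$ and its thresholds the affine change that turns (3.1) into $Y^i=S^i+U^i$. This changes bin lengths only by the factor $\alpha_i$.

Fix a small absolute constant $c_1$, and take $c_0\le\min(c_1,1/100)$. A left level $a$ of coordinate $i$ is *regular* if
$$\sigma_is_a\le c_1\qquad\text{and}\qquad F_i(y_a)\in[0.9\tau_a,1.1\tau_a].$$
At a regular threshold, (C.1) shows that $f_i/F_i$ is within a factor three of $s_a$. Let $k_i\le K$ be maximal such that all levels up to $k_i$ on both sides are regular, and put $\theta_i=2^{-k_i}$. Bins with $k<k_i$ are *shallow*, and the others are *deep*.

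**Lemma C.3 (mass of the deep bins).** *Under the hypotheses of Proposition 3.4, every $k_i$ is at least one, and $\sum_i\theta_i\le C\kappa$.*

*Proof.* Suppose that $\sigma_is_a\le c_1$. At the two points $y=F_i^{-1}((1\pm0.1)\tau_a)$, (C.3) and (T1) give
$$|P(Y^i\le y)-F_i(y)|\le Cc_1\tau_a<\tau_a/25.$$
By monotonicity, $a$ is then regular whenever $|P(Y^i\le y_a)-\tau_a|\le\tau_a/20$. Since $P$ and $Q$ differ by at most $C\varepsilon$ on half-spaces, the first levels are regular.

Coordinates with $k_i=K$ contribute at most $\varepsilon\le\kappa$ in total. For each other coordinate, choose an irregular level $a$ with $\tau_a=\theta_i/2$. If $\sigma_is_a>c_1$, then Lemma C.1(3), applied at $t=\sigma_i/\bar\kappa$, gives $\tau_a\le8\bar\kappa\,\omega_i(t)/c_1$. These terms sum to at most $C\kappa$ by $(\mathrm I_\kappa)$.

For the remaining coordinates, the $P$- and $Q$-masses of the tail beyond $y_a$ differ by at least $\tau_a/25$. Let $x$ be the sum of their $\tau_a$. Applying (2.1) to signed indicators of these tails gives $x/25\le\kappa+2\bar\kappa x$. Hence $x\le50\kappa$. ∎

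## Appendix D. Stability and cleaning

### D.1 Proof of Proposition 3.4

Fix $\psi\in\Psi_\rho$. Put $b_a=|B_a|$ and $\lambda=\kappa\log(e/\bar\kappa)$, and note that $\varepsilon\le\lambda\le\rho$. We compare $T_\psi$ with a statistic of the independent sources.

**Step 1: bin crossings.** Let $\mathcal E_a$ be the event that exactly one of $Y^i$ and $S^i$ lies in $I_a$. Coordinates with $e_i=0$ have no crossings and are omitted in this step. For the others, put $\eta_i=|U^i|/|e_i|$. This variable is independent of $S^i$ and satisfies $\mathbb P(\eta_i\ge x)\le e^{1-x}$.

For a shallow bin, put $\pi_a=\sigma_i\tau_as_a$. For a deep bin, let $\pi_a$ be the integral over $I_a$ of the envelope (C.2), taken at the threshold $k_i$ on that side. The deep $\pi_a$ of coordinate $i$ sum to at most $C\theta_i$. For small $c_1$, (C.2) and (C.3) give
$$\mathbb P(\mathcal E_a\mid S^{-i})\le C\pi_ae^{\eta_i/10}.\tag{D.1}$$

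Put $\lambda_i=\theta_i+\sum_{a\text{ shallow}}b_a\pi_a$, and write $t=\sigma_i/\bar\kappa$. Levels with $ts_a\le1$ have
$$b_a\pi_a\le\bar\kappa\tau_a\big(b_a^2+(ts_a)^2\big).$$
The other shallow levels have $\tau_a\le\omega_i(t)$ and $\pi_a\le\min(\tau_a,8\bar\kappa\omega_i(t))$, by Lemma C.1(3). Their sum is at most $C\bar\kappa\,\omega_i(t)\log(e/\bar\kappa)$. Together with $(\mathrm I_\kappa)$ and Lemma C.3, this yields
$$\sum_i\lambda_i\le C\lambda.\tag{D.2}$$

Let $N=\sum_ab_a\mathbf 1_{\mathcal E_a}$, summed over all coordinates. Then $\mathbb EN\le C\lambda$. To bound its third moment, define for integers $m\ge1$
$$\Lambda_{i,m}(x)=\sup_{|z|\le m|e_i|}\ \sum_{a\text{ of coordinate }i}b_a\,|\mathbf 1_{I_a}(x+z)-\mathbf 1_{I_a}(x)|\ \le2.$$
A shallow bin contributes only if $x$ is within $m|e_i|$ of one of its endpoints. Deep bins contribute only if $x$ is within that distance of their union. Hence Lemma C.2 gives $\mathbb E\Lambda_{i,m}(S^i)\le Ce^{m/10}\lambda_i$. Moreover,
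$$N\le\sum_{m\ge1}N_m,\qquad N_m=\sum_i\Lambda_{i,m}(S^i)\,\mathbf 1\{\eta_i\ge m-1\}.$$
Since $S^i$ is independent of $S^{-i}$,
$$\mathbb EN_m^3\le\sum_i\mathbb E\Lambda_{i,m}(S^i)\cdot\mathbb E\Big[\mathbf 1\{\eta_i\ge m-1\}\Big(2+\sum_{j\ne i}\Lambda_{j,m}(S^j)\Big)^2\Big].$$
The inner sum has independent terms in $[0,2]$, so its $L^4$ norm is at most $Ce^{m/10}(1+\lambda)$. By the Cauchy–Schwarz inequality, $\mathbb EN_m^3\le Ce^{-m/5}\lambda(1+\lambda)^2$. Summing the $L^3$ norms gives
$$\mathbb EN^3\le C\lambda(1+\lambda)^2.\tag{D.3}$$

Let $p_a=\mathbb P(S^i\in I_a)$. Applying the definition of $\delta_\rho$ to the scalar test with values $\pm b_a$, we also get
$$\sum_ab_a|p_a-q_a|\le\delta_\rho+\mathbb EN\le C\lambda.\tag{D.4}$$

**Step 2: the remainder.** Write $\zeta_i=\xi_i+v_i'S^i$, where $\xi_i$ depends only on $S^{-i}$. For types 1 and 2, $v_i'$ is a subvector of $v_i$. For type 0 it is zero. In all cases, $\sum_i|v_i'|^2\le\kappa_0^2$. Define
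$$g_i=\psi_i-\mathbb E\psi_i(S^i),\qquad d_i=\mathbb E\psi_i(S^i)-Q\psi_i,\qquad T_0=\sum_ig_i(S^i)\xi_i.$$
With $\chi_i=\psi_i(Y^i)-\psi_i(S^i)$, the remainder is
$$R=T_\psi-T_0=\sum_i\chi_i\xi_i+\sum_i\chi_iv_i'S^i+\sum_ig_i(S^i)v_i'S^i+\sum_id_i\zeta_i.$$
We claim that
$$\mathbb E|R|\le C\lambda,\qquad\mathbb E|R|^2\le C\lambda(1+\lambda).\tag{D.5}$$

For the first sum, put $\ell_a=|B_a\xi_i|/b_a$ when $b_a>0$, and let $H=\sum_ab_a\mathbf 1_{\mathcal E_a}\ell_a^4$. By (T2), $\mathbb E\ell_a^8\le C$. Since $\ell_a$ depends only on $S^{-i}$, (D.1) and (D.2) give $\mathbb EH\le C\lambda$. By Hölder's inequality, the first sum has norm at most $N^{3/4}H^{1/4}$. Its first moment is therefore at most $C\lambda$, and its second moment is at most $(\mathbb EN^3\,\mathbb EH)^{1/2}\le C\lambda(1+\lambda)$.

The second sum has norm at most $N+\sum_i|v_i'|^2(S^i)^2$, and $\mathbb EN^2\le(\mathbb EN\,\mathbb EN^3)^{1/2}$. So it obeys the same bounds.

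By (D.4), $\sum_i|d_i|\le C\lambda$, so the fourth sum has $L^2$ norm at most $C\lambda$. Also by (D.4), $V_S=\sum_i\mathbb E|g_i(S^i)|^2$ satisfies
$$|V_S-V(\psi)|\le C\lambda,\qquad V_S\le C\rho.$$
The third sum has independent terms, mean of norm at most $\kappa_0\sqrt{V_S}$, and variance at most $4\kappa_0^2$. Its $L^2$ norm is at most $C\kappa_0\sqrt\rho\le C\kappa$. This proves (D.5).

**Step 3: the main term.** The statistic $T_0$ is centered. We claim that
$$\big|\mathbb E|T_0|^2-V_S\big|\le C\kappa,\qquad\|T_0\|_p\le Cp^2\sqrt\rho.\tag{D.6}$$
For type 0 this follows from independence and (T3).

For the other types, $\xi_i$ is a subvector of $M_iS^{-i}+\mu^{-i}$. If all $M_i=I$ and $\mu=0$, each unordered pair of sources occurs once in $T_0$, so $\mathbb E|T_0|^2=V_S$. By (T4), the matrices $M_i-I$ add a term of $L^2$ norm at most $\kappa_0\sqrt{2V_S}$. The part containing $\mu$ is orthogonal to the rest and has second moment at most $|\mu|^2V_S$. Since $\kappa_0\rho\le\kappa$, the first bound follows.

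For the second bound, treat the part containing $\mu$ by (T3) and decouple the rest by (T4). The decoupled sum is $(\sum_iG_i(S^i))S'$, where the matrices $G_i(S^i)$ are independent, centered and bounded in Frobenius norm, with total variance at most $C\rho$. Apply (T2) conditionally on $S$, and then (T3).

**Step 4: conclusion.** Interpolating in (D.5), and using $\lambda\ge\varepsilon$, gives $\|R\|_{L/(L-1)}\le C\lambda$. Thus $\mathbb E|T_0||R|\le CL^2\sqrt\rho\,\lambda$. Put $g=|T_\psi-PT_\psi|^2$. For every $P'\le P$ of mass at most $2\varepsilon$, (D.5), (D.6) and Hölder's inequality give
$$|Pg-V(\psi)|\le C\big(L^2\sqrt\rho\,\lambda+\lambda^2\big),\qquad P'g\le C\big(\varepsilon L^4\rho+\lambda+\lambda^2\big).$$
We have $\lambda\le2\kappa L$, $\rho\le1+\kappa/c_0$ and $\varepsilon L^4\le\kappa$. Both bounds are therefore at most $\Theta_\kappa$ when $C_2$ is large. ∎

### D.2 Proof of Proposition 3.5

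Fix safe weights and their bins. At the largest scale $\kappa'$, we have $\delta_{\rho'}\le2d\le\kappa'$.

Now suppose that $\delta_{\rho'}\le\kappa'$ at some scale $\kappa'\ge\kappa$, and that $\operatorname{Dep}_{\rho'}(Q)\le2C_0\Theta_{\kappa'}$. Proposition 3.4 and Lemma 2.4 give
$$|QT_\psi-PT_\psi|\le C\sqrt{\varepsilon\Theta_{\kappa'}}\le c_0\kappa'\qquad(\psi\in\Psi_{\rho'}).$$
The last inequality holds for large $C_3$, because $\varepsilon L^3\le\min(\kappa',1)/C_3$. Scalar tests of type 0 then give $\delta_{\rho'}\le c_0\kappa'\le\kappa'/2$. As the test classes are nested, this is the required hypothesis at the next smaller scale.

By downward induction, Proposition 3.4 applies at the largest scale at which the criterion is violated. Each filter step is therefore safe and shrinks the support. When no scale is violated, the same induction reaches $\kappa$ and proves the stated bounds. ∎

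## Appendix E. Proof of Proposition 3.6

Let $Q$ be the output of Clean$(\kappa)$. For a scalar function $\varphi$ on the bins of coordinate $i$, put $m_i(\varphi)=M_i\,\mathbb E[\varphi(Y^i)S^{-i}]$.

**Step 1: the noise in each coordinate.** We have
$$P[(\varphi-Q\varphi)Z^{-i}]=m_i(\varphi)+v_i\,\mathbb E[\varphi(Y^i)S^i]+\mu^{-i}(P-Q)\varphi.$$
Let $(\varphi_i)\in\Psi_\rho$. Apply Proposition 3.5 to types 1 and 2, with $\psi_i$ equal to $\varphi_i$ times a suitable unit row vector. Since $\sum_iP\varphi_i^2\le\rho+\delta_\rho$, we obtain for large $C_3$
$$\sum_i|\hat m_i(\varphi_i)-m_i(\varphi_i)|\le2c_0\kappa+\kappa_0\sqrt{\rho+\delta_\rho}+|\mu|\delta_\rho\le4c_0\kappa.$$
By rescaling, the left side is at most $4c_0\bar\kappa(\rho+\|\varphi\|_Q^2)$ for every scalar test. Define
$$\nu_i=\theta_i+\sup_{|\varphi|\le1}\Big(\bar\kappa^{-1}|\hat m_i(\varphi)-m_i(\varphi)|-4c_0\,Q\varphi^2\Big).$$
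Then $\nu_i\ge\theta_i\ge2^{-K}$. The suprema can be taken separately in each coordinate, so Lemma C.3 gives
$$\sum_i\nu_i\le C\kappa+4c_0\rho\le Cc_0\rho.\tag{E.1}$$

**Step 2: the signal.** Fix $i$ and drop it from the notation. By (C.1), a shallow bin $I_a$ has length comparable to $1/s_a$. Since $s_k$ is nondecreasing, $|\varphi_t|$ is comparable to $\min(1,ts_a)$ on that bin. Hence
$$c\omega(t)-C\theta\le\hat\omega(t)\le C(\omega(t)+\theta).\tag{E.2}$$
We next show that
$$|m(\varphi_t)|\le C\frac\sigma t\big(\omega(t)+\theta\big),\qquad m(\varphi_t)\cdot h\ge\frac{\sigma^2}t\big(c\omega(t)-C\theta\big).\tag{E.3}$$

The score is a constant plus upward jumps at the thresholds. A unit jump at $y$ contributes
$$M_i\,\mathbb E\big[(F(y)-F(y-U))S^{-i}\big]$$
to $m$. The inner product of this vector with $h$ is $\alpha\,\mathbb E[(F(y)-F(y-U))U]\ge0$. At a regular threshold $y_a$, and at every threshold further out, the vector has norm at most $C\sigma\tau_as_a$, by (C.3). At $y_a$ itself, its inner product with $h$ is at least $c\sigma^2\tau_as_a$. This follows from (C.4) and $\mathbb P(|U|\ge|e|/4)\ge1/2$.

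Consider one side. Let $u_k$ be the value of $|\varphi_t|$ on bin $k$, with $u_0=0$. The jump at threshold $k$ is $u_k-u_{k-1}$, where the jump at the median is split between the two sides. For $k\le k_i$, a nonzero jump at or beyond threshold $k$ requires $u_{k-1}<1$, and hence $ts_k\le C$. Thus each threshold $k<k_i$ contributes at most $C(\sigma/t)\tau_k\min(1,ts_k)^2$ in norm. The remaining thresholds together contribute at most $C\sigma\theta/t$. This proves the first bound in (E.3).

For the second bound, use $ts_k\ge cu_k$ and summation by parts:
$$t\sum_{k<k_i}(u_k-u_{k-1})\tau_ks_k\ge c\sum_{k<k_i}(u_k^2-u_{k-1}^2)\tau_k\ge\frac c2\sum_{k<k_i}u_k^2\tau_k.$$
Adding the two sides completes the proof of (E.3).

**Step 3: the selected step.** Put $t_*=\sigma/\bar\kappa\le1/4$. For $t\ge t_*$, (E.2), (E.3) and the definition of $\nu$ give
$$\frac{|\hat m(\varphi_t)|}{\bar\kappa}\le C\Big(\frac{t_*}t+c_0\Big)\omega(t)+C\nu,\qquad\frac{\hat m(\varphi_t)\cdot h}{\bar\kappa\sigma}\ge\Big(c\frac{t_*}t-Cc_0\Big)\omega(t)-C\nu.\tag{E.4}$$
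The second inequality is used only when $\sigma>0$. The constants chosen next work for all sufficiently small $c_0$.

By (E.2) and the second inequality, we can choose $c_2$ so that $t\in[t_*,2t_*)$ satisfies (3.2) whenever $\omega(t_*)/\nu$ exceeds a large constant. By (E.2) and the first inequality, we can then choose $C_4,C_5$ so that
$$t\ge C_4t_*\text{ and (3.2)}\quad\Longrightarrow\quad\omega(t)\le C_5\nu.\tag{E.5}$$
Let $C_6$ be large in terms of these constants, and write $\sigma'$ for the error after the update. The projection does not increase the error, since $\beta^*$ lies in the ball.

*Suppose that $\omega(t_*)\ge C_6\nu$.* Lemma C.1(1) and $\nu\ge2^{-K}$ give $t_*\ge2^{-K}$. So the grid contains a point of $[t_*,2t_*)$, and this point satisfies (3.2). By (E.5), $t_*\le\hat t<C_4t_*$. By (E.4), the cosine between $\hat m(\varphi_{\hat t})$ and $h$ is at least an absolute constant $c_4>0$. Choose $c_3=c_4/C_4$. The step length then lies in $[c_3\sigma,c_4\sigma]$, and hence $\sigma'^2\le(1-c_3c_4)\sigma^2$. Lemma C.1(2) gives $\omega(\sigma'/\bar\kappa)\le(1-c)\omega(t_*)$.

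*Suppose that $\omega(t_*)<C_6\nu$.* If a step is taken, then $\omega(\hat t)\le\max(C_4^2\omega(t_*),C_5\nu)\le C\nu$. Since $\sigma'/\bar\kappa\le t_*+\hat t$, we get $\omega(\sigma'/\bar\kappa)\le C\nu$. This also holds if no step is taken.

Summing over the coordinates and using (E.1),
$$\sum_i\omega_i(\sigma_i'/\bar\kappa)\le(1-c)\sum_i\omega_i(\sigma_i/\bar\kappa)+Cc_0\rho.$$
Choose $c_0$ so that the last term is at most $c\rho/16$. Then $(\mathrm I_\kappa)$ is preserved, and a fixed number of rounds reduces the sum to at most $\rho/8$. Halving $\kappa$ multiplies the sum by at most four and divides $\rho$ by at most two. This proves $(\mathrm I_{\kappa/2})$. ∎

## Appendix F. Total variation bounds

### F.1 Proof of Proposition 3.7

Write $\kappa=\kappa_*$ and $t_i=\sigma_i/\kappa$, so that $\sum_i\omega_i(t_i)\le1$. Let $E$ have zero diagonal and off-diagonal rows $e_i$. Lemma C.1(1) gives $|E|\le8\kappa\le1/2$. In particular, $I+E$ is invertible. The power series for $G=\log(I+E)$ shows that its rows satisfy $|G_i|\le4\sigma_i$, and that $\sum_i|G_{ii}|\le|E|^2$.

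Let $p$ be the density of $S$. For smooth compactly supported $\phi$, differentiate $\mathbb E\phi(e^{uG}S)$ in $u$ and integrate by parts. This shows that the distance between the laws of $e^GS$ and $S$ is at most the total variation norm of the signed measure
$$\operatorname{div}(p(z)Gz)=\sum_{i\ne j}G_{ij}z^j\partial_ip+\sum_iG_{ii}\,\partial_i(z^ip).$$
The functions $xf_i(x)$ have uniformly bounded variation, because $f_i$ is unimodal, bounded by one and standardized. So the second sum has norm at most $C\kappa^2$.

For the first sum, fix $i$ with $t=t_i>0$. Let $\tau^\pm$ be the value of $\tau_a$ at the first level on each side with $ts_a>1$, or zero if there is none. Put $\tilde g=f_i'/f_i$ where $\tau^-<F_i<1-\tau^+$, and $\tilde g=0$ elsewhere.

We have $f_i'/f_i=J'(F_i)$, and concavity gives $|J'(u)|\le J(u)/\min(u,1-u)$. Hence $\mathbb E\tilde g(S^i)^2\le C\omega_i(t)/t^2$. On the two remaining tails, including any jumps, $f_i$ has variation at most $C\omega_i(t)/t$. This follows from unimodality, (C.1) and Lemma C.1(3). If $\tau^\pm=0$, then $J$ tends to zero at that end, and there is no jump.

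The distributional derivative $Df_i$ has total mass zero. Centering $\tilde g$ therefore gives
$$Df_i=g_if_i\,dx+\varrho_i,\qquad\mathbb Eg_i(S^i)=0,\qquad\mathbb Eg_i(S^i)^2\le C\frac{\omega_i(t_i)}{t_i^2},\qquad\|\varrho_i\|_{\rm TV}\le C\frac{\omega_i(t_i)}{t_i}.$$
By (T4), the first sum has norm at most
$$C\Big(\sum_i\frac{\sigma_i^2\omega_i(t_i)}{t_i^2}\Big)^{1/2}+C\sum_i\frac{\sigma_i\omega_i(t_i)}{t_i}\le C\kappa.\qquad∎$$

### F.2 Proof of Proposition 3.8

The binary case of the next auxiliary lemma is due to Arulandu et al. (2025). We include a proof of the form we need.

**Lemma F.1 (finite products).** *Let $p=\bigotimes_ip_i$ be a law on $\{1,\dots,k\}^d$, and let $n\ge\operatorname{poly}(dk/\varepsilon')$. Outside an event of probability $\exp(-n/\operatorname{poly}(dk/\varepsilon'))$ for the clean sample, a polynomial-time algorithm maps every $\varepsilon'$-corruption of it to a product law within $C\varepsilon'L'$ of $p$, where $L'=\log(1/\varepsilon')$.*

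*Proof.* We may assume that $\varepsilon'L'$ is small. Run step 3 of Clean with the letters as fixed bins and with type 0 only. Use dyadic scales from above $2d$ down to $C\varepsilon'L'$, with $\rho=\max(1,\kappa)$ and $\Theta_\kappa=C(\kappa+\varepsilon'L'^2\rho)$. The statistics are bounded, so the bounded differences inequality gives the event in Appendix A.2 the stated probability.

If $\delta_\rho\le\kappa$, then $T_\psi$ is a sum of independent bounded vectors whose variance is within $3\kappa$ of $V(\psi)$. It is stable by (T3). The induction of Appendix D.2 therefore gives marginals $q_i$ with $\delta_1\le\delta:=C\varepsilon'L'\le1/4$.

Put $x_a=(p_a-q_a)/q_a$, allowing the value $+\infty$ and ignoring letters with $p_a=q_a=0$. Let $\varphi_a$ be $x_a/(2\delta)$ clipped to $[-1,1]$, and put $H=\sum_a(p_a-q_a)\varphi_a$. Then $\|\varphi\|_Q^2\le H/(2\delta)$, so (2.1) gives $H\le2\delta$. Consequently,
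$$\sum_{|x_a|>2\delta}|p_a-q_a|\le2\delta,\qquad\sum_{|x_a|\le2\delta}q_ax_a^2\le4\delta^2.$$
Let $\tilde x$ equal $x$ where $|x|\le2\delta$ and zero elsewhere. Define the probability laws $p_i'=(1+\tilde x-q_i\tilde x)\,q_i$. The first bound gives $\sum_id_{\rm TV}(p_i,p_i')\le2\delta$. The second gives $\chi^2(\bigotimes p_i'\,\|\,\bigotimes q_i)\le e^{4\delta^2}-1$. Hence $d_{\rm TV}(p,\bigotimes q_i)\le C\delta$. ∎

Write $Y=\operatorname{diag}(\alpha)(I+E)S+b$, where $|b_i|\le1$, and put $Y_\circ=\operatorname{diag}(\alpha)S+b$. The coordinates of $Y_\circ$ are independent. By Proposition 3.7, the two laws are within $\varepsilon_1=C\kappa_*$.

Cover $[-d/\varepsilon,d/\varepsilon]$ by cells of length $\varepsilon/d$, and treat the complement as one further cell. In a histogram, place the mass of this last cell on a fixed unit interval inside it. Each $Y_\circ^i$ has bounded second moment and a density of bounded variation. The product of the exact histograms is therefore within $C\varepsilon$ of the law of $Y_\circ$. Our procedure applies Lemma F.1, with $\varepsilon'=C\varepsilon_1$, to the observed cell labels of $Y$ and returns the corresponding histograms.

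It remains to account for the dependence of $(\alpha,E,b)$ on the sample. These parameters range over a bounded set of dimension $d^2+d$. Take a net of mesh $(\varepsilon/d)^C$ within the set of values arising under $(\mathrm I_{\kappa_*})$. It has $\exp(\operatorname{poly}(d/\varepsilon))$ elements.

For each net point, couple each clean value of $Y$ optimally with a value of $Y_\circ$, independently across observations. Call an observation exceptional if the two values differ, or if moving the parameters by one mesh can change a cell label of $Y$. The second event has probability at most $\varepsilon$. Indeed, $|S|\le\sqrt{2d/\varepsilon}$ with probability at least $1-\varepsilon/2$, each $Y^i$ has bounded density, and there are polynomially many cell boundaries. By Chernoff's inequality, at most $2(\varepsilon_1+\varepsilon)n$ observations are exceptional, except with probability $e^{-c\varepsilon n}$.

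For $n\ge(d/\varepsilon)^C$, this event and the event of Lemma F.1 hold at all net points with probability at least $0.99$. The observed labels are then an $\varepsilon'$-corruption of the coupled product sample at the nearest net point. So the output is within $C\varepsilon'L'+C\varepsilon$ of the law of $Y_\circ$ at that point. That law is within $\varepsilon$ of the law of $Y_\circ$ at the actual parameters, which is within $\varepsilon_1$ of the law of $Y$. Since $L'\le L$, the total error is at most $C\kappa_*L$. ∎
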